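\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Slopes of the $U_7$ Operator in Level $49$\\ by Reduction to Weight $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kilford and McMurdy determined the slopes of $U_7$ on cusp forms of level $49$, in every weight, for two families of primitive characters. We give a short proof of their theorem which uses only finite-dimensional spaces and can be checked by hand. One congruence for locally polynomial functions on $\Z_7$ reduces the problem to weight $2$, where it is settled by the traces of $U_7$ and $U_7^2$. The proof covers every primitive character of conductor $49$, and the overconvergent slopes follow as a corollary.
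\end{abstract}

\section{Introduction}\label{Section:Intro}

Let $f=\sum a_nq^n$ be a normalized Hecke eigenform of level $49$, with its coefficients embedded in $\C_7$. Its {\em slope} is $v(a_7)$, where $v$ is the valuation with $v(7)=1$. The character of $f$ takes values in $K=\Q(\zeta)$, where $\zeta$ is a root of unity of order $42$. There are two primes of $K$ above $7$, namely $(7,\zeta+2)$ and $(7,\zeta+4)$. As in \cite{KM}, the completions at these primes are called $K_1$ and $K_2$. Both are isomorphic to $\Q_7(\mu_7)$, but the slopes depend on which one is used.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Kilford--McMurdy {\cite[Theorem 1.1]{KM}}]\label{Theorem:Main}
Let $k\geq2$, and let $\chi$ be the Dirichlet character modulo $49$ with $\chi(3)=\zeta$.

Over $K_1$, the operator $U_7$ on $S_k(\Gamma_0(49),\chi^{7k-6})$ is diagonalizable. Its slopes, each of multiplicity one, are the numbers below $k-1$ in
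$$\left\{\tfrac16\left\lfloor\tfrac{9i}{7}\right\rfloor : i\geq1\right\}.$$

Over $K_2$, the operator $U_7$ on $S_k(\Gamma_0(49),\chi^{8-7k})$ is diagonalizable. Its slopes, each of multiplicity one, are the numbers below $k-1$ in
$$\left\{\tfrac16\left\lfloor\tfrac{9i+6}{7}\right\rfloor : i\geq1\right\}.$$
\end{theorem}

The proof in \cite{KM}, like the work for $p=2,3,5$ in \cite{BK,Roe,Kilford}, represents $U_p$ by an infinite matrix on overconvergent forms. It needs equations and a good reduction model for $X_0(49)$, divisors of Eisenstein series, machine calculations over $K$, and Coleman's classicality theorem. We know of no other proof. The later general results of Liu--Wan--Xiao \cite{LWX} and Diao--Yao \cite{DY} describe the shape of the slope sequence near the boundary of weight space without giving its individual terms, and the ghost theorems of \cite{LTXZ,Wang} assume $p\geq11$.

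We work instead in the cohomology of $\Gamma_0(7)$ with locally polynomial coefficients (Sections \ref{Section:Models} and \ref{Section:Classical}). There the matrix of $U_7$ in weight $k$ is congruent to a block triangular matrix, whose diagonal blocks are weight $2$ matrices multiplied by $1,7,\dots,7^{k-2}$. The weight $2$ slopes come from a short table of class numbers (Section \ref{Section:Weight2}). They show that the congruence is strong enough to determine the whole Newton polygon (Section \ref{Section:Main}). No matrix entry is ever evaluated. Apart from elementary facts, we quote three results about modular forms: the Eichler--Shimura isomorphism, the Eichler--Selberg trace formula, and the formula $|a_7|^2=7$ for weight $2$ newforms with primitive character.

Several of the ideas are borrowed. The closest earlier work is that of Wan, Xiao and Zhang \cite{WXZ}. For definite quaternion algebras and conductor at least $p^4$, they approximate $U_p$ by a sum of rescaled weight $2$ operators, and obtain exact slopes when the Newton and Hodge polygons in weight $2$ are close. They also predict a formula of the kind proved in Theorem \ref{Theorem:Reduction}. Our action on functions on $\Z_7$ is the one used in \cite{LWX}, and Lemma \ref{Lemma:Congruence} is a finite-dimensional relative of the Mahler basis estimate there, which \cite{DY} carries over to partial modular symbols. The use of the trace formula to study $U_p$ goes back to Koike; see Bergdall and Pollack \cite{BP}.

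What we add is a way to make the approximation succeed on the modular curve itself, at conductor $p^2$. We treat cocycles and coboundaries separately, since each space has an obvious basis, and subtract the two lists of slopes at the end. The coset representatives for $U_7$ are chosen so that it acts on the weight $2$ coboundaries as a finite Fourier transform, whose slopes are evident.

\section{Explicit Models}\label{Section:Models}

Fix an isomorphism $\C\cong\C_7$ extending the chosen embedding of $K$; all vector spaces are over this field. Let $\omega$ be the Teichm\"uller character, and put $\ell(u)=(u^6-1)/7 \bmod 7$ for $u\in\Z_7^\times$. A primitive character modulo $49$ with the same parity as $k$ has the form
$$\psi_{k,m}(u)=\xi^{\ell(u)}\,\omega(u)^{2m+2-k},$$
where $m\in\Z$ and $\xi$ is a primitive seventh root of unity. We fix an arbitrary such $\xi$, and write $S_{k,m}=S_k(\Gamma_0(49),\psi_{k,m})$. This space depends only on $m$ modulo $3$. Put $\cO=\Z_7[\xi]$, $\vp=\xi-1$ and $\ord=6v$, so that $\ord\vp=1$ and $\ord 7=6$.

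Let $\Sigma$ be the monoid of matrices $\gamma=\mat abcd$ over $\Z_7$ such that $7\mid c$, $7\nmid d$, and $\det\gamma=\pm7^e$ for some $e\geq0$. Let $\Sigma_e$ be the subset with a given $e$. Then $\Sigma_0$ is a group, and it contains
$$G=\left\{\mat abcd\in\GL_2(\Z):7\mid c\right\}.$$
We name the following elements of $G$:
$$T=\mat1101,\quad L=\mat1071,\quad \eps=\mat{-1}001,\quad g_2=\mat{-1}101,\quad g_3=\mat2{-1}7{-3}.$$
Here $g_n$ has order $n$. The usual fundamental domain of $\Gamma_0(7)$ gives the free product decomposition
\begin{equation}\label{Eq:FreeProduct}
G=\{\pm1\}\times\big(\langle\eps\rangle*\langle g_2\rangle*\langle g_3\rangle\big),
\end{equation}
as we recall in Appendix \ref{Section:Generators}.

For $k\geq2$, let $V_{k,m}$ be the space of functions on $\Z_7$ which are polynomial of degree at most $k-2$ on each residue class modulo $7$. The monoid $\Sigma$ acts on the right by
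$$(f|\gamma)(z)=\sgn(\det\gamma)^m\,\psi_{k,m}(cz+d)\,(cz+d)^{k-2}f\!\left(\frac{az+b}{cz+d}\right),$$
and $-1$ acts trivially. We write $|_{k,m}$ when the indices matter. Let $x=x(z)$ be the Teichm\"uller representative of $z$ modulo $7$, so that $x^7=x$, and let
$$y=\vp\,(z-x)/7.$$
The monomials $x^iy^j$ with $0\leq i\leq6$ and $0\leq j\leq k-2$ form a basis of $V_{k,m}$.

A cocycle is a map $\phi:G\to V_{k,m}$ with $\phi(\gamma\gamma')=\phi(\gamma)|\gamma'+\phi(\gamma')$, and the coboundary of $f$ is $\partial f:\gamma\mapsto f|\gamma-f$. Define
$$B_{k,m}=\{f\in V_{k,m}:f|\eps=f\},\qquad Z_{k,m}=\{\text{cocycles }\phi:\phi(\eps)=0\},$$
and $\cH_{k,m}=H^1(G,V_{k,m})$. The sequence
\begin{equation}\label{Eq:Exact}
0\longrightarrow B_{k,m}\xrightarrow{\ \partial\ }Z_{k,m}\longrightarrow\cH_{k,m}\longrightarrow0
\end{equation}
is exact. Indeed, adding $\frac12\partial(\phi(\eps))$ to any cocycle $\phi$ moves it into $Z_{k,m}$, and $\partial f\in Z_{k,m}$ exactly when $f\in B_{k,m}$. If $\partial f=0$, then $f|T=f$ makes $f$ constant, and $(f|L)(1)=\xi^{-1}8^{k-2}f(1)$ then forces $f=0$.

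\begin{lemma}\label{Lemma:Bases}
The monomials $x^iy^j$ with $2\mid i+j-m$ form a basis of $B_{k,m}$. There are $h_2,h_3\in\Sigma_0$, independent of $k$ and $m$, such that the map $\phi\mapsto(\phi(g_2)|h_2,\ \phi(g_3)|h_3)$ is an isomorphism
$$Z_{k,m}\cong\bigoplus_{n=2,3}\operatorname{Span}\{x^iy^j : n\nmid i+j-m\}.$$
\end{lemma}

\begin{proof}
Let $\rho=\omega(4)$, a primitive cube root of unity, and put $D_2=\eps$ and $D_3=\mat{\rho^{-1}}00\rho$. Then $h_n^{-1}g_nh_n=D_n$ for suitable $h_n\in\Sigma_0$. For $n=2$ take $h_2=\mat1{1/2}01$. For $n=3$ take a matrix of eigenvectors with determinant $1$; it lies in $\Sigma_0$ because $g_3\equiv\mat2{-1}04$ modulo $7$. From the definition of the action,
$$x^iy^j|D_2=(-1)^{m-i-j}x^iy^j,\qquad x^iy^j|D_3=\rho^{2(m-i-j)}x^iy^j.$$
This gives the basis of $B_{k,m}$. Every cocycle vanishes at $-1$. So by (\ref{Eq:FreeProduct}), an element of $Z_{k,m}$ amounts to a choice, for $n=2,3$, of a vector $\phi(g_n)$ killed by $1+g_n+\dots+g_n^{n-1}$. This condition says that $\phi(g_n)|h_n$ has no component fixed by $D_n$.
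\end{proof}

We always use these bases. In particular, each basis vector of $B_{k,m}$ or $Z_{k,m}$ has a pair of exponents $(i,j)$.

\section{Classical Modular Forms}\label{Section:Classical}

Let $\alpha=\mat7001$. For $\gamma\in G$, we have $\alpha\gamma\alpha^{-1}\in G$ exactly when $49\mid c$. Hence $G\alpha G$ is the disjoint union of the cosets $G\alpha L^r$ with $-3\leq r\leq3$. We choose the representatives
$$\delta_r=T^r\alpha L^r=\begin{pmatrix}7+7r^2&r\\7r&1\end{pmatrix}\in\Sigma_1.$$
For $\gamma\in G$ write $\delta_r\gamma=\gamma_r\delta_{r'}$ with $\gamma_r\in G$. The Hecke operator is given on vectors and on cocycles by the usual formulas
\begin{equation}\label{Eq:U}
Uf=\sum_r f|\delta_r,\qquad (U\phi)(\gamma)=\sum_r\phi(\gamma_r)|\delta_{r'}.
\end{equation}
It commutes with $\partial$, and the induced operator on cohomology does not depend on the representatives. Since $\delta_r\eps=\eps\delta_{-r}$, it preserves $B_{k,m}$ and $Z_{k,m}$, and so acts on the sequence (\ref{Eq:Exact}).

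If $Y$ is a space on which $U$ or $U_7$ acts, let $\Lambda(Y)$ be the multiset of the numbers $\ord\lambda$, where $\lambda$ runs over the eigenvalues. These are the slopes multiplied by $6$. Unions of multisets are always taken with multiplicity.

\begin{proposition}\label{Prop:ES}
There is an injection $S_{k,m}\to\cH_{k,m}$ which carries $U_7$ to $U$. Moreover,
$$\Lambda(\cH_{k,m})\cup\Lambda(\cH_{k,m+3})=\Lambda(S_{k,m})\cup\Lambda(S_{k,m})\cup\{0,\,6(k-1)\}.$$
\end{proposition}

\begin{proof}
This is the Eichler--Shimura isomorphism, and we only have to match conventions. Put $\psi=\psi_{k,m}$. The actions on $V_{k,m}$ and $V_{k,m+3}$ differ only by $\sgn\det$. So $\cH_{k,m}$ and $\cH_{k,m+3}$ are the two eigenspaces of $\eps$ on $H^1(\Gamma_0(7),V_{k,m})$.

The group $\Gamma_0(7)$ permutes the residue classes of $\Z_7$ transitively, and the stabilizer $\Gamma'$ of $7\Z_7$ is defined by $7\mid b$. By Shapiro's lemma, restriction to $\Gamma'$ and to $7\Z_7$ identifies $H^1(\Gamma_0(7),V_{k,m})$ with $H^1(\Gamma',P)$. Here $P$ is the space of polynomials of degree at most $k-2$, with the standard action twisted by $\psi(d)$. The identification respects $\eps$. It also respects $U$, because the matrices $\alpha L^r$ preserve $7\Z_7$ and are coset representatives for both groups.

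Let $W=\mat0{-1}70$, so that $W\mat abcd W^{-1}=\mat d{-c/7}{-7b}a$. This conjugation takes $\Gamma'$ to $\Gamma_0(49)$, and $\alpha L^r$ to $\mat1{-r}07$. Thus for $F\in M_k(\Gamma_0(49),\psi)$, the form $F|_kW$ on $\Gamma'$ has character $\psi(a)=\psi(d)^{-1}$. The $P$-valued differential
$$(F|_kW)(\tau)\,(z-\tau)^{k-2}\,d\tau$$
is therefore $\Gamma'$-equivariant, and the map sending $F$ to its class carries $U_7$ to $U$. The Eichler--Shimura theorem (see \cite[Ch.~6]{Hida} or \cite{Wiese}) states that this map is injective and that
$$H^1(\Gamma',P)=M_k(\Gamma_0(49),\psi)\oplus\eps S_{k,m},$$
where the second summand consists of the antiholomorphic cuspidal classes. The required injection is $F\mapsto F+\eps F$. Finally, since $\psi$ is primitive, the Eisenstein subspace is spanned by the two series with coefficients $\sum_{d|n}\psi(d)d^{k-1}$ and $\sum_{d|n}\psi(n/d)d^{k-1}$. Their $U_7$ eigenvalues are $1$ and $7^{k-1}$.
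\end{proof}

\section{Explicit Formulas in the Weight $2$ Case}\label{Section:Weight2}

Put $d_m=3$ if $3\mid m$, and $d_m=4$ otherwise. Counting basis vectors in Lemma \ref{Lemma:Bases} and using (\ref{Eq:Exact}), we find that $\cH_{2,m}$ has dimension $d_m$ for even $m$, and $d_m+2$ for odd $m$. Proposition \ref{Prop:ES} then shows that $\dim S_{2,m}=d_m$, and that
\begin{equation}\label{Eq:Signs}
\Lambda(\cH_{2,m})=\begin{cases}\Lambda(S_{2,m}),&\text{if $m$ is even,}\\ \Lambda(S_{2,m})\cup\{0,6\},&\text{if $m$ is odd.}\end{cases}
\end{equation}

\subsection{Calculation of the Slopes on Cusp Forms}

\begin{proposition}\label{Prop:Weight2}
We have
$$\Lambda(S_{2,0})=\{2,3,4\},\qquad\Lambda(S_{2,1})=\{1,3,4,5\},\qquad\Lambda(S_{2,2})=\{1,2,3,5\}.$$
\end{proposition}

\begin{proof}
Put $\psi=\psi_{2,m}$. For $n\geq1$, the Eichler--Selberg trace formula on $S_{2,m}$ reads
\begin{equation}\label{Eq:Trace}
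-\tr U_7^n=1+\sum_{\substack{0<t<2\cdot7^{n/2}\\ 7\nmid t}}H(4\cdot7^n-t^2)\,\psi(u_t),
\end{equation}
where $H$ is the Hurwitz class number and $u_t\in\Z_7^\times$ is the unit root of $X^2-tX+7^n$. This is \cite[Theorem 3]{Popa}, which allows any index, for the operator $T_{7^n}=U_7^n$. (The terms with $7\mid t$ vanish because there is no unit root modulo $49$, the terms $\pm t$ agree, and the cuspidal sum contributes the $1$ because $\psi$ is primitive.)

For $n=1$ we have $u_t\equiv t-7/t\pmod{49}$, and the data are
$$\begin{array}{c|ccccc}
t&1&2&3&4&5\\ \hline
H(28-t^2)&4/3&2&1&4/3&1/3\\
\ell(u_t)&1&4&3&1&1
\end{array}$$
For $n=2$ we have $u_t\equiv t\pmod{49}$, and the data are
$$\begin{array}{c|cccccccccccc}
t&1&2&3&4&5&6&8&9&10&11&12&13\\ \hline
H(196-t^2)&4&22/3&2&6&5&6&4&2&6&7/3&2&4/3\\
\ell(u_t)&0&2&6&4&6&1&6&5&1&2&3&2
\end{array}$$
We work modulo $7\cO=\vp^6\cO$, where $\psi(u_t)\equiv t^{2m}\xi^{\ell(u_t)}$. Substituting $\xi=1+\vp$, the values of $-\tr U_7$ for $m=0,1,2$ are
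\begin{align*}
1+3\xi+\xi^3+2\xi^4&\equiv\vp^2+2\vp^3+2\vp^4,\\
1+3\xi+2\xi^3+\xi^4&\equiv6\vp+5\vp^2+6\vp^3+\vp^4,\\
1+5\xi+4\xi^3+4\xi^4&\equiv5\vp+\vp^2+6\vp^3+4\vp^4,
\end{align*}
and those of $-\tr U_7^2$ are
\begin{align*}
5+5\xi+4\xi^2+2\xi^3+6\xi^4+2\xi^5+4\xi^6&\equiv6\vp^4+5\vp^5,\\
5+4\xi+5\xi^2+\xi^3+5\xi^4+\xi^5&\equiv6\vp^2+3\vp^3+3\vp^4+\vp^5,\\
5+2\xi+2\xi^2+4\xi^3+3\xi^4+4\xi^5+\xi^6&\equiv3\vp^2+6\vp^3+3\vp^4+3\vp^5.
\end{align*}
Let $\sigma_r=\sigma_r(\psi)$ be the $r$th elementary symmetric function of the eigenvalues. For $m=0,1,2$ we see that $\ord\sigma_1=2,1,1$. The leading term of $2\sigma_2=(\tr U_7)^2-\tr U_7^2$ is $2\vp^{5-m}$, so $\ord\sigma_2=5,4,3$. These values hold for every choice of $\xi$.

The other coefficients follow by duality. As $\psi$ is primitive, $S_{2,m}$ has a basis of newforms, each satisfying $a_7\bar a_7=7$ \cite[Theorem 4.6.17]{Miyake}. Their complex conjugates are the newforms of character $\bar\psi$, which corresponds to $\xi^{-1}$ and $-m$. Hence, with $d=d_m$,
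$$\sigma_{d-r}(\psi)=7^{-r}\,\sigma_d(\psi)\,\sigma_r(\bar\psi).$$
Taking $r=d-2$ gives $\ord\sigma_d$. When $d=4$, taking $r=1$ then gives $\ord\sigma_3$. For $m=0,1,2$, the sequence $(\ord\sigma_1,\dots,\ord\sigma_d)$ is thus
$$(2,5,9),\qquad(1,4,8,13),\qquad(1,3,6,11).$$
The proposition follows from these Newton polygons.
\end{proof}

\subsection{Calculation of the Slopes on Cocycles}

For $Y=B_{2,m}$ or $Z_{2,m}$, let $I(Y)$ be the multiset of exponents $i$ of the basis vectors. It will play the role of a Hodge polygon, and we need to know that $\Lambda(Y)$ is close to it. For a finite multiset $A$ and a real number $s$, put
$$\Phi(A,s)=\sum_{a\in A}\min(a,s).$$
The breaks of this piecewise linear function of $s$ determine $A$.

\begin{lemma}\label{Lemma:Gap}
Let $Y=B_{2,m}$ or $Z_{2,m}$. Then $\Phi(\Lambda(Y),s)-\Phi(I(Y),s)$ is at most $4$ for all $s$, and it vanishes unless $0<s<6$.
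\end{lemma}

\begin{proof}
The space $V_{2,m}$ consists of the functions on $\Z/7\Z$. Since $\delta_rz\equiv r\pmod 7$ and $\psi_{2,m}(1+7rz)=\xi^{-rz}$, we have
$$(Uf)(z)=\sum_{r\bmod7}\xi^{-rz}f(r).$$
Fourier inversion gives $(U^2f)(z)=7f(-z)$, so every element of $\Lambda(B_{2,m})$ equals $3$. By (\ref{Eq:Exact}), we have $\Lambda(Z_{2,m})=\Lambda(B_{2,m})\cup\Lambda(\cH_{2,m})$. Lemma \ref{Lemma:Bases}, Proposition \ref{Prop:Weight2} and (\ref{Eq:Signs}) now give the following table, in which $m$ is taken modulo $6$.
$$\begin{array}{l|l|l|c}
Y&I(Y)&\Lambda(Y)&\text{excess}\\ \hline
B_{2,m},\ m\text{ even}&0,2,4,6&3,3,3,3&4\\
B_{2,m},\ m\text{ odd}&1,3,5&3,3,3&2\\
Z_{2,0}&1,1,2,3,4,5,5&2,3,3,3,3,3,4&4\\
Z_{2,1}&0,0,2,2,3,4,5,6,6&0,1,3,3,3,3,4,5,6&3\\
Z_{2,2}&0,1,1,3,3,4,5,6&1,2,3,3,3,3,3,5&4\\
Z_{2,3}&0,1,2,2,4,4,5,6&0,2,3,3,3,3,4,6&3\\
Z_{2,4}&0,1,2,3,3,5,5,6&1,3,3,3,3,3,4,5&4\\
Z_{2,5}&0,0,1,2,3,4,4,6,6&0,1,2,3,3,3,3,5,6&3
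\end{array}$$
The excess is the sum of $\max(a-i,0)$, where $a\in\Lambda(Y)$ and $i\in I(Y)$ are paired in the order shown. It bounds the difference in question, because $\min(a,s)-\min(i,s)\leq\max(a-i,0)$. In each row the two lists lie in $[0,6]$ and have the same sum, which gives the vanishing for $s\leq0$ and for $s\geq6$.
\end{proof}

\section{Proof of the Main Theorem}\label{Section:Main}

We first compare the action of a single matrix in weight $k$ with its action in weight $2$. The error is divisible by $\vp^5$, while Lemma \ref{Lemma:Gap} bounds the loss of precision by $\vp^4$. This will express all the slopes in terms of those of weight $2$.

Let $R=\cO[\vp x,7y]$, a ring of functions on $\Z_7$. Since $(\vp x)^7=\vp^6\cdot\vp x$, it has the $\cO$-basis $\vp^{i+6j}x^iy^j$, where $0\leq i\leq6$ and $j\geq0$.

\begin{lemma}\label{Lemma:Congruence}
Let $\delta\in\Sigma_1$, $0\leq i\leq6$ and $0\leq j\leq k-2$. Then $x^iy^j|_{k,m}\delta$ lies in $R$, and
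$$x^iy^j|_{k,m}\delta\equiv\big(x^i|_{2,m-j}\delta\big)(7y)^j+(\text{terms of lower degree in $y$})\pmod{\vp^5R}.$$
\end{lemma}

\begin{proof}
Write $\delta=\mat abcd$, $\det\delta=7e$ with $e=\pm1$, and $\psi=\psi_{k,m}$. We first note that $\psi(cz+d)\in R$. Indeed, with $t=-c/(7d)\in\Z_7$,
$$\psi(cz+d)=\psi(d)\,\xi^{tx}=\psi(d)\sum_{n\geq0}\binom{tx}{n}\vp^n.$$
The terms with $n\leq6$ lie in $R$. The rest sum to $\vp^7$ times an $\cO$-valued function of $x$, and any such function is an $\cO$-combination of $1,x,\dots,x^6$ by Lagrange interpolation. Next, $\vp z=\vp x+7y$ lies in $R$, and so $cz+d\equiv d\pmod{\vp^5R}$.

Both $a$ and $c$ are divisible by $7$, so $x(\delta z)$ is the constant $x_0=x(b/d)$. Put $a'=(a-x_0c)/7$ and $b'=(b-x_0d)/7$. These lie in $\Z_7$, and $a'd-b'c=e$ gives $a'\equiv e/d\pmod7$. We have
$$(cz+d)\,y(\delta z)=\vp(a'z+b')=a'\cdot7y+a'\vp x+\vp b',$$
and therefore
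$$x^iy^j|_{k,m}\delta=e^m\,x_0^i\,\psi(cz+d)\,(cz+d)^{k-2-j}\,\big(a'\cdot7y+a'\vp x+\vp b'\big)^j.$$
Every factor lies in $R$. Modulo $\vp^5R$ we may replace $(cz+d)^{k-2-j}$ by $\omega(d)^{k-2-j}$, and $a'$ by $e\,\omega(d)^{-1}$. The result has degree at most $j$ in $y$, and its term of degree $j$ is
$$e^{m-j}\,x_0^i\,\psi(cz+d)\,\omega(d)^{k-2-2j}\,(7y)^j.$$
This equals $(x^i|_{2,m-j}\delta)(7y)^j$, because $\psi_{k,m}\,\omega^{k-2-2j}=\psi_{2,m-j}$.
\end{proof}

\begin{theorem}\label{Theorem:Reduction}
For all $k\geq2$ and all $m$,
$$\Lambda(S_{k,m})=\{6j:1\leq j\leq k-2\}\cup\bigcup_{j=0}^{k-2}\big(6j+\Lambda(S_{2,m-j})\big).$$
\end{theorem}

\begin{proof}
Let $Y$ stand for either $B$ or $Z$. We claim that
\begin{equation}\label{Eq:Union}
\Lambda(Y_{k,m})=\bigcup_{j=0}^{k-2}\big(6j+\Lambda(Y_{2,m-j})\big).
\end{equation}

On $B_{k,m}$, the operator $U$ is a sum of elements of $\Sigma_1$. On $Z_{k,m}$, use the coordinates $f_n=\phi(g_n)|h_n$. Take $\gamma=g_n$ in (\ref{Eq:U}), write each $\gamma_r$ as a word in $-1,\eps,g_2,g_3$, and expand by the cocycle relation. Since $\Sigma_0\Sigma_1\Sigma_0\subseteq\Sigma_1$, we obtain
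$$(U\phi)(g_n)|h_n=f_2|A_{2,n}+f_3|A_{3,n},$$
where $A_{2,n}$ and $A_{3,n}$ are formal sums of elements of $\Sigma_1$ which do not depend on $k$ or $m$.

Let $M_{k,m}$ be the matrix of $U$ on $Y_{k,m}$, with the images of the basis vectors as its columns, and abbreviate it to $M$. Group the basis vectors according to $j$. By Lemma \ref{Lemma:Bases}, those with a given $j$ are $y^j$ times the basis vectors of $Y_{2,m-j}$. Lemma \ref{Lemma:Congruence} therefore provides a block triangular matrix $M'$, with diagonal blocks $7^jM_{2,m-j}$ for $0\leq j\leq k-2$, such that in each row with exponents $(i,j)$,
\begin{equation}\label{Eq:Rows}
M\equiv0\pmod{\vp^{i+6j}},\qquad M\equiv M'\pmod{\vp^{i+6j+5}}.
\end{equation}
The valuations of the eigenvalues of $M'$ form the right side of (\ref{Eq:Union}).

Fix a real number $s$, and consider the Gauss valuation
$$\ord_s\Big(\sum a_rX^r\Big)=\min_r\,(\ord a_r+rs).$$
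It is additive on products, so its value on a monic polynomial is $\Phi(A,s)$, where $A$ is the multiset of valuations of the roots. Let $N(s)$ be the sum of $\min(i+6j,s)$ over all rows. By (\ref{Eq:Rows}), the entries in a row of $X-M$ or $X-M'$ have $\ord_s$ at least $\min(i+6j,s)$, and their differences have $\ord_s$ at least $\min(i+6j,s)+5$. Changing one row at a time, we get
$$\ord_s\big(\det(X-M)-\det(X-M')\big)\geq N(s)+5.$$
On the other hand,
\begin{multline*}
\ord_s\det(X-M')-N(s)\\
=\sum_{j=0}^{k-2}\Big(\Phi\big(\Lambda(Y_{2,m-j}),s-6j\big)-\Phi\big(I(Y_{2,m-j}),s-6j\big)\Big).
\end{multline*}
By Lemma \ref{Lemma:Gap}, at most one term of this sum is nonzero, and that term is at most $4$. Hence $\det(X-M)$ and $\det(X-M')$ have the same $\ord_s$ for every $s$. This proves (\ref{Eq:Union}).

Subtracting the case $Y=B$ from the case $Y=Z$ shows that (\ref{Eq:Union}) also holds for $Y=\cH$. Now take the union of these identities for $m$ and $m+3$, and apply Proposition \ref{Prop:ES} on both sides. On the left we get two copies of $\Lambda(S_{k,m})$, together with $0$ and $6(k-1)$. On the right we get, for each $j$, two copies of $6j+\Lambda(S_{2,m-j})$, together with $6j$ and $6j+6$. The theorem follows on cancelling $0$ and $6(k-1)$ and halving the multiplicities.
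\end{proof}

\begin{theorem}\label{Theorem:AllCharacters}
Let $k\geq2$ and $m\in\{0,1,2\}$. The slopes of $U_7$ on $S_{k,m}$, each of multiplicity one, are the numbers below $k-1$ in
$$\left\{\tfrac16\left\lfloor\tfrac{9i+6-3m}{7}\right\rfloor:i\geq1\right\},$$
and $U_7$ is diagonalizable over $\Q_7(\mu_7)$.
\end{theorem}

\begin{proof}
For any integer $m$, let
$$A_m=\{\lfloor n/7\rfloor: n\geq7,\ n\equiv6-3m \bmod 9\}.$$
For $m=0,1,2$ this is six times the set in the statement, and its elements in $(0,6]$ are, respectively,
$$\{2,3,4,6\},\qquad\{1,3,4,5,6\},\qquad\{1,2,3,5,6\}.$$
So $A_m\cap(0,6]=\Lambda(S_{2,m})\cup\{6\}$ by Proposition \ref{Prop:Weight2}. Replacing $n$ by $n-42j$ shows that $A_m\cap(6j,6j+6]=6j+\big(A_{m-j}\cap(0,6]\big)$ for $j\geq0$. Theorem \ref{Theorem:Reduction} now gives the slopes.

The space $S_{k,m}$ has a basis of forms with coefficients in $K\subset\Q_7(\mu_7)$, and the matrix of $U_7$ in this basis has entries in $K$. Eigenvalues which are conjugate over $\Q_7(\mu_7)$ have equal valuations. As the slopes are distinct, every eigenvalue is simple and lies in $\Q_7(\mu_7)$.
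\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}]
In the residue field of $K_1$ we have $\zeta=-2=3^{-1}$, so $\chi=\xi^{\ell}\omega^{-1}$ for some $\xi$. Then $\chi^{7k-6}=\xi^\ell\omega^{-k}=\psi_{k,2}$. In the residue field of $K_2$ we have $\zeta=-4=3$, so $\chi=\xi^\ell\omega$ for some $\xi$. Then $\chi^{8-7k}=\xi^\ell\omega^{2-k}=\psi_{k,0}$. The two assertions are thus the cases $m=2$ and $m=0$ of Theorem \ref{Theorem:AllCharacters}.
\end{proof}

Kilford and McMurdy deduce their classical theorem from an overconvergent one. We can recover the latter by going in the opposite direction.

\begin{corollary}
Let $k$ be any integer and $m\in\{0,1,2\}$. The finite slopes of $U_7$ on the overconvergent modular forms of level $49$, weight $k$ and character $\psi_{k,m}$ are the numbers $s_i=\frac16\lfloor(9i+6-3m)/7\rfloor$ for $i\geq0$, each of multiplicity one. (The slope $s_0=0$ belongs to the ordinary Eisenstein series.)
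\end{corollary}

\begin{proof}
We use two theorems of Coleman. Overconvergent forms of weight $k$ and slope less than $k-1$ are classical \cite[Theorem 1.1]{Coleman1}, and the coefficients of $\det(1-XU_7)$ are continuous functions of the weight-character \cite{Coleman2}. Put $k_n=k+6\cdot7^n$, so that $\psi_{k_n,m}=\psi_{k,m}$, and fix $r$. For large $n$, classicality and Theorem \ref{Theorem:AllCharacters} show that the first $r+1$ slopes in weight $k_n$ are $s_0<\dots<s_r$. The coefficient of $X^r$ therefore has valuation $s_0+\dots+s_{r-1}$. Letting $n\to\infty$, we find that the same holds in weight $k$.
\end{proof}

\section{Explicit Verification}

The numerical input admits some independent checks, none of which is needed for the proof. The class numbers in the two tables of Proposition \ref{Prop:Weight2} sum to $6$ and $48$. These are the numbers of ordinary $j$-invariants over the fields with $7$ and $49$ elements, as they must be.

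For $m=0$, formula (\ref{Eq:Trace}) gives the exact value $\tr U_7=-1-3\xi-\xi^3-2\xi^4$. The three eigenvalues on this space are reproduced from Stein's tables in \cite[\S7]{KM}, in terms of $\gamma=\psi(3)=\xi^{-1}$. Their sum is $-1-3\gamma^6-\gamma^4-2\gamma^3$, in agreement.

\appendix

\section{Generators and Relations for $G$}\label{Section:Generators}

We recall the classical argument for (\ref{Eq:FreeProduct}). Put $g_3'=\eps g_3\eps$, and consider the polygon in the upper half plane given by
$$|\operatorname{Re}\tau|\leq\tfrac12,\qquad|7\tau-n|\geq1\quad(n=\pm1,\pm2,\pm3).$$
The vertical sides are paired by $T$, the arcs $n=\pm1$ by $L$, the arcs $n=2,3$ by $g_3$, and the arcs $n=-2,-3$ by $g_3'$. The vertices $\infty$ and $0$ are fixed by the parabolic elements $T$ and $L$. The vertices $(\pm5+\sqrt{-3})/14$ have angle $2\pi/3$ and are fixed by $g_3$ and $g_3'$. The remaining vertices are $(\pm3+\sqrt{-3})/14$, with angle $2\pi/3$, and $(\pm7+\sqrt{-3})/14$, with angle $\pi/3$. They form a single cycle of total angle $2\pi$, whose relation is $Lg_3'=g_3T$.

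The polygon has area $8\pi/3$, which is the covolume of $\Gamma_0(7)$. By Poincar\'e's polygon theorem \cite[\S9.8]{Beardon}, the side pairings therefore generate $\Gamma_0(7)/\{\pm1\}$, subject only to the cycle relations. Eliminating $L$ gives
$$\Gamma_0(7)=\{\pm1\}\times\big(\langle T\rangle*\langle g_3\rangle*\langle g_3'\rangle\big).$$
Now $G=\Gamma_0(7)\rtimes\langle\eps\rangle$, where $\eps$ inverts $T$ and exchanges $g_3$ with $g_3'$. Eliminating $g_3'$ and replacing $T$ by $g_2=T\eps$ leaves only the relations $\eps^2=g_2^2=g_3^3=1$.

\begin{thebibliography}{99}

\bibitem{Beardon} A. F. Beardon, {\em The Geometry of Discrete Groups}, Springer, 1983.

\bibitem{BP} J. Bergdall and R. Pollack, {\em Arithmetic properties of Fredholm series for $p$-adic modular forms}, Proc. London Math. Soc. {\bf 113} (2016); arXiv:1506.05307.

\bibitem{BK} K. Buzzard and L. J. P. Kilford, {\em The $2$-adic eigencurve at the boundary of weight space}, Compos. Math. {\bf 141} (2005).

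\bibitem{Coleman1} R. Coleman, {\em Classical and overconvergent modular forms of higher level}, J. Th\'eor. Nombres Bordeaux {\bf 9} (1997).

\bibitem{Coleman2} R. Coleman, {\em $p$-adic Banach spaces and families of modular forms}, Invent. Math. {\bf 127} (1997).

\bibitem{DY} H. Diao and Z. Yao, {\em The halo conjecture for $\GL_2$}, arXiv:2302.07987.

\bibitem{Hida} H. Hida, {\em Elementary Theory of $L$-functions and Eisenstein Series}, Cambridge University Press, 1993.

\bibitem{Kilford} L. J. P. Kilford, {\em On the slopes of the $U_5$ operator acting on overconvergent modular forms}, J. Th\'eor. Nombres Bordeaux {\bf 20} (2008); arXiv:math/0606363.

\bibitem{KM} L. J. P. Kilford and K. McMurdy, {\em Slopes of the $U_7$ operator acting on a space of overconvergent modular forms}, LMS J. Comput. Math. {\bf 15} (2012); arXiv:1110.6801.

\bibitem{LTXZ} R. Liu, N. X. Truong, L. Xiao and B. Zhao, {\em Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

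\bibitem{LWX} R. Liu, D. Wan and L. Xiao, {\em The eigencurve over the boundary of weight space}, Duke Math. J. {\bf 166} (2017); arXiv:1412.2584.

\bibitem{Miyake} T. Miyake, {\em Modular Forms}, Springer, 1989.

\bibitem{Popa} A. A. Popa, {\em On the trace formula for Hecke operators on congruence subgroups, II}, Res. Math. Sci. {\bf 5} (2018); arXiv:1706.02691.

\bibitem{Roe} D. Roe, {\em The $3$-adic eigencurve at the boundary of weight space}, Int. J. Number Theory {\bf 10} (2014).

\bibitem{WXZ} D. Wan, L. Xiao and J. Zhang, {\em Slopes of eigencurves over boundary disks}, Math. Ann. {\bf 369} (2017); arXiv:1407.0279.

\bibitem{Wang} L. Wang, {\em The local ghost theorem in the tr\`es ramifi\'ee case}, arXiv:2609.16714.

\bibitem{Wiese} G. Wiese, {\em Computational arithmetic of modular forms}, arXiv:1809.04645.

\end{thebibliography}

\end{document}
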